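\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\nn}{\mathbf n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Concentration on the Whole Boundary for the Gierer--Meinhardt System
in Domains without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of the activator--inhibitor system
\[
\ve^2\Delta a-a+\frac{a^p}{h^q}=0,\quad D\Delta h-h+\frac{a^r}{h^s}=0\quad\mbox{in }\Omega,
\qquad \frac{\partial a}{\partial\nn}=\frac{\partial h}{\partial\nn}=0\quad\mbox{on }\partial\Omega,
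\]
with $D$ fixed and $\ve$ small. In every smooth bounded domain of $\R^2$ or $\R^3$
we find solutions whose activator concentrates on the whole of $\partial\Omega$,
for a set of $\ve$ of density one at $0$. In the plane this holds for all admissible
exponents and all $D$ outside a discrete set. In space it holds for all large $D$, and
for all $D$ outside a discrete set if $qr/(p-1)-s<3$. In every higher dimension
we obtain such solutions on generic domains, along a sequence $\ve_j\to0$, whenever a limit problem
has a non-degenerate solution.
The main obstacle is that the linearized operator is both {\em resonant} and {\em not self-adjoint}.
\end{abstract}

\section{Introduction}

This paper concerns the stationary Gierer--Meinhardt system
\begin{equation}\label{GM}
\ve^2\Delta a-a+\frac{a^p}{h^q}=0,\quad D\Delta h-h+\frac{a^r}{h^s}=0,\quad a,h>0\quad\mbox{in }\Omega,
\qquad \frac{\partial a}{\partial\nn}=\frac{\partial h}{\partial\nn}=0\quad\mbox{on }\Gamma .
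\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is a smooth bounded domain, $\Gamma=\partial\Omega$, and
$\nn$ is the inward unit normal. The diffusivity $D>0$ is fixed and $\ve\to0$.

\subsection{Background and assumptions}

System \eqref{GM} was proposed in \cite{GM} as a model of morphogenesis. In the limit $D\to\infty$
the inhibitor $h$ becomes constant, and one is left with the scalar {\em shadow problem}
\begin{equation}\label{shadow}
\ve^2\Delta u-u+u^p=0\quad\mbox{in }\Omega,\qquad \partial u/\partial\nn=0\quad\mbox{on }\Gamma .
\end{equation}
Ni and Takagi \cite{NT} showed that, for subcritical $p$, its least-energy solutions concentrate at a point.
Ni \cite{Ni} conjectured that it also has solutions concentrating on sets of each dimension
$1\le k\le N-1$. Malchiodi and Montenegro \cite{MM1,MM2} proved the case $k=N-1$: in every
smooth bounded domain, \eqref{shadow} has solutions concentrating on all of $\Gamma$, along a sequence
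$\ve_j\to0$. Mahmoudi and Malchiodi \cite{MaMa} treated non-degenerate minimal submanifolds of $\Gamma$.

For the full system, concentration at points has a large literature; see \cite{Wei,WW}.
Much less is known in positive dimension. Doelman and van der Ploeg \cite{DP} studied straight stripes.
Ni and Wei \cite{NW} constructed radial solutions concentrating on a sphere. Kolokolnikov and Wei \cite{KW}
found clusters of spheres, and Kolokolnikov, Wei and Yang \cite{KWY} found a large spherical shell in $\R^3$.
Axially symmetric smoke rings are studied in \cite{KR}.
To our knowledge, all earlier constructions of this kind with fixed $D$ rely on symmetry, which removes
the resonance described below. It has remained open whether the phenomenon conjectured by Ni occurs for the
full system in a general domain. We show that it does, with $k=N-1$.

We make two assumptions.

\smallskip\noindent
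{\bf (A1):} As in \cite{NW,KW}, the exponents satisfy
\[
p>1,\quad q>0,\quad r>1,\quad s\ge0,\qquad \gamma:=\kappa r-s>1,\quad\mbox{where }\kappa:=\frac q{p-1}.
\]
No subcriticality of $p$ is required.

\smallskip\noindent
{\bf (A2):} $V\in C^\infty(\overline\Omega)$ is a positive solution of the {\em limit problem}
\begin{equation}\label{limit}
D\Delta V=V\quad\mbox{in }\Omega,\qquad D\,\partial V/\partial\nn+V^\gamma=0\quad\mbox{on }\Gamma,
\end{equation}
and $V$ is {\em non-degenerate}. This means that $\psi=0$ is the only solution of
\begin{equation}\label{limitlin}
D\Delta\psi=\psi\quad\mbox{in }\Omega,\qquad D\,\partial\psi/\partial\nn+\gamma V^{\gamma-1}\psi=0\quad\mbox{on }\Gamma .
\end{equation}

Assumption (A2) places no restriction on the shape of the domain.

\begin{proposition}\label{prop:limit}
Let $\Omega$ be any smooth bounded domain and let $\gamma>1$. A function $V$ as in {\rm(A2)} exists for all large $D$.
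If $(N-2)\gamma<N$, it exists for all $D>0$ outside a discrete subset of $(0,\infty)$.
\end{proposition}

\subsection{The profiles $w$ and $Z$}

Let $w$ be the positive even solution of $w''-w+w^p=0$ on $\R$ which vanishes at infinity:
\[
w(x)=\Big(\frac{p+1}2\Big)^{\frac1{p-1}}\Big(\cosh\frac{(p-1)x}2\Big)^{-\frac2{p-1}}.
\]
We regard $L_0=-\partial_x^2+1-pw^{p-1}$ as an operator on $(0,\infty)$ with the Neumann condition at $0$. Then
\begin{equation}\label{L0}
L_0w=-(p-1)w^p,\qquad L_0Z=-\lambda_0Z,\qquad Z=c\,w^{\frac{p+1}2},\qquad\lambda_0=\tfrac14(p-1)(p+3),
\end{equation}
where $c>0$ is chosen so that $\int_0^\infty Z^2=1$. On the whole line the odd function $w'$ is the second
eigenfunction, with eigenvalue $0$. Hence $L_0$ is positive definite on the orthogonal complement of $Z$ in $L^2(0,\infty)$.

Put $m=\int_0^\infty w^r$ and
\begin{equation}\label{scaling}
a=\xi^\kappa u,\qquad h=\xi v,\qquad \xi=(m\ve)^{-1/(\gamma-1)}.
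\end{equation}
Then \eqref{GM} becomes the Neumann problem for
\begin{equation}\label{F}
\cF_\ve(u,v):=\Big(u-\ve^2\Delta u-u^pv^{-q},\ \ \ve(v-D\Delta v)-m^{-1}u^rv^{-s}\Big)=0 .
\end{equation}
We measure the distance from the expected boundary layer by
\[
\mathfrak d_\ve(u,v)=\sup_\Omega\Big(\big|u-V^\kappa w\big(\dist(\cdot,\Gamma)/\ve\big)\big|+|v-V|\Big).
\]

\subsection{Main Theorems}

\begin{thm}\label{main}
Let $N=2$ or $3$, and assume {\rm(A1)} and {\rm(A2)}. There is an open set $\mathcal E\subset(0,1)$ with
\begin{equation}\label{density}
\big|(0,\delta)\setminus\mathcal E\big|\le C\,\delta^{4-N}/|\log\delta|\qquad\mbox{for small }\delta>0,
\end{equation}
such that \eqref{GM} has a smooth solution for every $\ve\in\mathcal E$. In the variables \eqref{scaling} it satisfies
\[
\mathfrak d_\ve(u,v)\le C\ve,\qquad u\le C\exp\big(-c\dist(\cdot,\Gamma)/\ve\big),
\]
with positive constants $c,C$ independent of $\ve$.
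\end{thm}

For instance, the classical exponents $(p,q,r,s)=(2,1,2,0)$ give $\gamma=2$. By Proposition \ref{prop:limit},
the theorem then applies to every smooth bounded domain of $\R^2$ or $\R^3$ and every $D$ outside a discrete set.

For higher dimensions, give the set of smooth bounded domains in $\R^N$ its $C^\infty$ topology,
in which the domains near $\Omega$ are bounded by normal graphs over $\Gamma$. This is a Baire space.

\begin{thm}\label{generic}
Let $N\ge2$ and $D>0$, and assume {\rm(A1)}. For every $\Omega$ in a residual set of domains,
and every $V$ as in {\rm(A2)}, there are $\ve_j\to0$ and positive solutions $(u_j,v_j)$ of the Neumann problem
\eqref{F} with $\ve=\ve_j$ such that $\mathfrak d_{\ve_j}(u_j,v_j)\to0$.
\end{thm}

In \eqref{limit}, changing $D$ is equivalent to dilating $\Omega$. So if $(N-2)\gamma<N$,
Proposition \ref{prop:limit} and the implicit function theorem provide $V$ on an open dense set of domains, for each $D$.
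We do not know whether the restriction to generic domains is needed when $N\ge4$.

Let us describe the difficulty. Denote by $\mu_j,\omega_j$ the eigenvalues and eigenfunctions of $-\Delta_\Gamma$.
The linearization of \eqref{shadow} at a boundary layer has approximate eigenfunctions $Z\omega_j$, with eigenvalues
$\ve^2\mu_j-\lambda_0$. These cross zero again and again as $\ve\to0$, and their mean spacing is of order $\ve^{N-1}$.
In \cite{MM1,MM2,MaMa} one builds an approximate solution of high order and uses Weyl's law to choose $\ve$
so that $0$ lies in a spectral gap. Self-adjointness then turns the gap into a bound for the inverse.

We follow these papers in using approximations of high order and in selecting $\ve$. Their last step, however, is not
available for \eqref{GM}. Eliminating the inhibitor adds a nonlocal operator which is not self-adjoint and whose norm is
of order one. For such a problem the location of the spectrum does not control the inverse.

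For Theorem \ref{main} we show that, after reduction to the resonant modes and multiplication by a matrix close
to the identity, the operator is Hermitian up to $O(\ve^2)$. When $N\le3$, a window of length $\ve^2$ contains
boundedly many eigenvalues on average, and a determinant estimate bounds the inverse for most $\ve$.
The reduction is a Schur complement (see \cite{SZ}), and the estimate is an instance of the determinant method
for non-self-adjoint operators (see \cite{GK,Sj}, and \cite{LSW} for polynomial bounds at most frequencies).

For Theorem \ref{generic} we cancel the resonant part of the error by a tiny, rapidly oscillating displacement of $\Gamma$.
It plays the role of the modifying terms of Moser \cite{Mo}. We then continue the solution to complex $\ve$, where the
linearization is invertible. This shows that the solution is non-degenerate for some real $\ve$, so it persists under perturbations
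of the domain, in the sense of \cite{He}.

Section \ref{s2} fixes coordinates and norms, and Section \ref{s3} constructs the approximate solutions.
The linear theory occupies Sections \ref{s4} and \ref{s5}. The two theorems are proved in Sections \ref{s6} and \ref{s7}.
Appendix \ref{sA} contains the determinant estimate, and Appendix \ref{sB} proves Proposition \ref{prop:limit}.

\section{Local Formulation of the Problem}\label{s2}

\subsection{Coordinates near the boundary}

Choose $t_0>0$ so that $(t,y)\mapsto y+t\nn(y)$, with $0\le t<3t_0$ and $y\in\Gamma$, parametrizes a collar of $\Gamma$.
Let $d$ be a smooth function on $\overline\Omega$ which equals $t$ for $t\le2t_0$ and is at least $2t_0$ elsewhere.
Let $\widetilde V$ be a smooth positive function on $\overline\Omega$ which equals $V(y)$ for $t\le2t_0$.
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We write
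\[
x=d/\ve,\qquad \chi_0=\chi(d/t_0),\qquad\Lambda=-\ve^2\Delta_\Gamma .
\]
For $t\le2t_0$ the volume element is $\ve(1+O(\ve x))\,dx\,dy$, and
\begin{equation}\label{lap}
\ve^2\Delta=\partial_x^2-\Lambda+\ve b_0\,\partial_x+\ve^3x\,\mathcal D .
\end{equation}
Here $\mathcal D$ is a second order operator in $y$. Its coefficients and $b_0$ are smooth functions of $(t,y)$.

\subsection{Scaled norms}

We use
\[
\langle f,g\rangle=\ve^{-1}\int_\Omega f\bar g,\qquad\|f\|^2=\langle f,f\rangle,\qquad
\|f\|_2=\|f\|+\ve\|\nabla f\|+\ve^2\|\nabla^2f\| .
\]
The space $L^2$ carries the norm $\|\cdot\|$. The space $H^2_\nn$ of $H^2$ functions with zero normal derivative carries $\|\cdot\|_2$.
On it, $\|f\|_2\le C\|(1-\ve^2\Delta)f\|$. The norm of $L^2(\Gamma)$ is written $|\cdot|_\Gamma$, and all other norms are unscaled.
For operators, $O(\ve^j)$ refers to the operator norm. Throughout, $\ve$ is small and constants do not depend on it.

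Set
\[
\sigma=\tfrac12\min\big\{1,\ p-1,\ r-1,\ \sqrt{\lambda_0/2}\big\},\qquad\varrho=e^{-\sigma x}.
\]
The trace theorem and the inequality $|\psi(t,y)-\psi(0,y)|^2\le t\int_0^t|\partial_t\psi|^2$ give
\begin{equation}\label{trace}
\|\varrho\psi\|\le C\|\psi\|_{H^1(\Omega)},\qquad
\big\|\varrho\,(\psi-\chi_0\,\psi|_\Gamma)\big\|\le C\sqrt\ve\,\|\psi\|_{H^1(\Omega)}.
\end{equation}

\section{Approximate Solutions}\label{s3}

\subsection{Determination of the correction terms}

Let $\cP$ be the algebra of smooth functions on $[0,\infty)\times\Gamma$ all of whose derivatives grow at most
polynomially in $x$. For $\theta>0$ we have $w^\theta\cP=e^{-\theta x}\cP$. The Green function of $L_0$ is bounded by $Ce^{-|x-x'|}$,
so $L_0^{-1}$ maps $w\cP$ into itself. We look for formal series
\[
u\sim\sum_{j\ge0}\ve^jU_j(x,y),\qquad v\sim\sum_{j\ge0}\ve^jV_j+\sum_{j\ge1}\ve^jH_j(x,y),
\]
where $U_j\in w\cP$, $H_j\in w^r\cP$, and $V_j\in C^\infty(\overline\Omega)$ solves $D\Delta V_j=V_j$. We start from
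\[
U_0=V(y)^\kappa w(x),\qquad V_0=V .
\]
In the collar we expand $V_j$ and the coefficients in \eqref{lap} in powers of $t=\ve x$.
Since $U_j/U_0\in\cP$, the coefficients of the series $u^pv^{-q}$ and $u^rv^{-s}$ lie in $w^p\cP$ and $w^r\cP$.

The first equation in \eqref{F} holds at order $0$. At order $\ve^j$, $j\ge1$, it reads
\[
L_0U_j+qV^{\kappa-1}w^p\,V_j(y)=F_j,\qquad\partial_xU_j(0,y)=0,
\]
where $F_j\in w\cP$ is determined by $U_i,V_i,H_{i+1}$ with $i<j$. By \eqref{L0},
\begin{equation}\label{Uj}
U_j=L_0^{-1}F_j+\kappa V^{\kappa-1}V_j(y)\,w .
\end{equation}
The second equation at order $\ve^j$ has the form $-D\partial_x^2H_{j+1}=E_j$ with $E_j\in w^r\cP$.
It has exactly one solution in $w^r\cP$, obtained by integrating twice from infinity. The boundary condition
$\partial V_j/\partial\nn+\partial_xH_{j+1}(0,y)=0$ becomes
\begin{equation}\label{bcj}
D\,\partial V_j/\partial\nn+\int_0^\infty E_j\,dx=0\quad\mbox{on }\Gamma .
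\end{equation}
For $j=0$ we have $E_0=m^{-1}V^\gamma w^r$, and \eqref{bcj} holds by \eqref{limit}. For $j\ge1$, \eqref{Uj} gives
\[
E_j=m^{-1}(\kappa r-s)V^{\gamma-1}V_j(y)\,w^r+\big(\mbox{terms determined by }U_i,V_i,H_{i+1},\ i<j\big).
\]
Thus $V_j$ must solve \eqref{limitlin} with known smooth boundary data. By (A2) and the Fredholm alternative this
determines $V_j$, and then $U_j$ and $H_{j+1}$.

\subsection{Size of the errors}

Fix a large integer $M$, on which constants may depend. Put $\ell=\log^2\ve$ and
\[
\bar u=\widetilde V^\kappa w(x)+\chi(x/\ell)\sum_{j=1}^M\ve^jU_j,\qquad
\bar v=\sum_{j=0}^M\ve^jV_j+\chi(x/\ell)\sum_{j=1}^{M+1}\ve^jH_j .
\]
Both functions satisfy the Neumann condition exactly. They are positive, because
$\bar u=\widetilde V^\kappa w\,(1+O(\ve\ell^C))$ and $\bar v=V+O(\ve)$.

Where $x\le\ell$, Taylor's formula gives $\cF_\ve(\bar u,\bar v)=O(\ve^{M+1}\ell^C)$. Where $x\ge\ell$,
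every term containing $w$, $U_j$ or $H_j$ is smaller than any power of $\ve$. At a fixed point of $\Omega$ we have $\ve\partial_\ve x=-x$,
so both statements persist after differentiation by $\ve\partial_\ve$. Therefore
\begin{equation}\label{error}
\big|(\ve\partial_\ve)^j\,\cF_\ve(\bar u,\bar v)\big|\le C_j\,\ve^M\quad\mbox{in }\Omega,\qquad j\ge0 .
\end{equation}

\subsection{The linearized operator}

The derivative of $\cF_\ve$ at $(\bar u,\bar v)$ is
\[
\cL(\phi,\psi)=\big(L\phi+A\psi,\ \ \ve(1-D\Delta)\psi+W\psi-B\phi\big),\qquad L=1-\ve^2\Delta-Q,
\]
where
\begin{equation}\label{coef}
\begin{aligned}
Q&=p\,\bar u^{p-1}\bar v^{-q}=pw^{p-1}+O(\ve\varrho),&
A&=q\,\bar u^p\bar v^{-q-1}=\alpha w^p+O(\ve\varrho),\\
B&=\tfrac rm\,\bar u^{r-1}\bar v^{-s}=\beta w^{r-1}+O(\ve\varrho),&
W&=\tfrac sm\,\bar u^r\bar v^{-s-1}=\tfrac sm\widetilde V^{\gamma-1}w^r+O(\ve\varrho^2).
\end{aligned}
\end{equation}
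Here $\alpha=q\widetilde V^{\kappa-1}$ and $\beta=\frac rm\widetilde V^{\gamma-\kappa}$.
These expansions may also be differentiated by $\ve\partial_\ve$.

Since $W\ge0$, the Neumann inverse $G=(\ve(1-D\Delta)+W)^{-1}$ exists, and it is self-adjoint.
Testing the equation for $\psi=G(\varrho f)$ with $\psi$ gives $\|\psi\|_{H^1}^2\le C\|f\|\,\|\varrho\psi\|$. By \eqref{trace},
\begin{equation}\label{G}
\|G(\varrho f)\|_{H^1(\Omega)}\le C\|f\|,\qquad\|\varrho\,G(\varrho f)\|\le C\|f\| .
\end{equation}
The system $\cL(\phi,\psi)=(f_1,f_2)$ is equivalent to $\psi=G(B\phi+f_2)$ together with
\begin{equation}\label{T}
T\phi=f_1-AGf_2,\qquad T:=L+K,\quad K:=AGB .
\end{equation}
By \eqref{G}, $K$ is uniformly bounded on $L^2$.

\section{Estimates of the Projections on the Resonant Modes}\label{s4}

Let $\cH\subset L^2(\Gamma)$ be the spectral subspace of $\Lambda$ for the interval $[\lambda_0/2,2\lambda_0]$,
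and let $\Pi$ be the orthogonal projection on it. For every real $j$,
\begin{equation}\label{band}
\|e\|_{H^j(\Gamma)}\le C_j\,\ve^{-j}|e|_\Gamma,\qquad e\in\cH .
\end{equation}
Define $R_0:\cH\to L^2$ by $R_0e=\chi_0Z(x)e(y)$. Then $R_0^*R_0=I+O(\ve)$, so
\[
R=R_0(R_0^*R_0)^{-1/2}=R_0\,(I+O(\ve))
\]
is an isometry into $L^2$. It is uniformly bounded into $H^2_\nn$. From \eqref{lap}, \eqref{coef} and \eqref{band},
\begin{equation}\label{LR}
LR=R(\Lambda-\lambda_0)+O(\ve).
\end{equation}

\subsection{Projection of the nonlocal term}

\begin{lem}\label{lem:K}
We have $\varrho GAR=O(\ve)$ and $\varrho GBR=O(\ve)$. Moreover
\begin{equation}\label{RTR}
R^*TR=S+\ve\,\Theta\,(\Lambda-\lambda_0)+O(\ve^2)\quad\mbox{on }\cH,
\end{equation}
where $S$ is self-adjoint, $S=\Lambda-\lambda_0+O(\ve)$, and $\Theta=O(1)$.
\end{lem}

\begin{proof}
Take $e,e'\in\cH$ of norm one. By \eqref{coef}, $BR_0e=f+\ve\varrho g$ and $AR_0e'=f'+\ve\varrho g'$, where
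\[
f=\chi_0\,\beta w^{r-1}Z\,e,\qquad f'=\chi_0\,\alpha w^pZ\,e',\qquad\|g\|+\|g'\|\le C .
\]
For $\lambda\in[\lambda_0/2,2\lambda_0]$ let $F(x,\lambda)$ be the decaying solution of
$D(-F_{xx}+\lambda F)=w^{r-1}Z$ with $F_x(0,\lambda)=0$. Since $\sqrt\lambda\ge2\sigma$, we have $|F|+|F_x|\le C(1+x)e^{-2\sigma x}$.
Put $\psi_0=\ve\chi_0\beta\,F(x,\Lambda)e$. This function satisfies the Neumann condition, and \eqref{lap} and \eqref{band} give
\[
\big(\ve(1-D\Delta)+W\big)\psi_0=f+\ve\varrho g_0,\qquad\|g_0\|\le C .
\]
Hence $Gf=\psi_0-\ve G(\varrho g_0)$, and $\|\varrho Gf\|\le C\ve$ by \eqref{G}. In the same way $\|\varrho Gf'\|\le C\ve$.
Together with \eqref{G}, this proves the first assertion.

Since $G$ is self-adjoint, the same bounds give
\[
\langle KR_0e,R_0e'\rangle=\langle Gf,f'\rangle+O(\ve^2)
=\langle\psi_0,f'\rangle-\ve\langle g_0,\varrho Gf'\rangle+O(\ve^2)
=\ve\int_\Gamma\alpha\beta\,\big(n(\Lambda)e\big)\,\overline{e'}+O(\ve^2),
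\]
where $n(\lambda)=\int_0^\infty F(x,\lambda)w^pZ\,dx$ is real and smooth. As $R_0^*KR_0=O(\ve)$, replacing $R_0$ by $R$
costs $O(\ve^2)$. Write $n(\lambda)=n(\lambda_0)+n_1(\lambda)(\lambda-\lambda_0)$. Then \eqref{RTR} holds with
\[
S=R^*LR+\ve\,n(\lambda_0)\,\Pi\,\alpha\beta,\qquad\Theta=\Pi\,\alpha\beta\,n_1(\Lambda).
\]
The operator $S$ is self-adjoint on $\cH$ because $L$ is self-adjoint. Its expansion follows from \eqref{LR}.
\end{proof}

In particular $KR=O(\ve)$ and $K^*R=O(\ve)$. With \eqref{LR} we get
\begin{equation}\label{TR}
TR=R(\Lambda-\lambda_0)+O(\ve),\qquad R^*T=(\Lambda-\lambda_0)R^*+O(\ve).
\end{equation}

\subsection{Dependence on the parameter}

Keep $\ve$, the norms and $R$ fixed. For small real $z$, let $T(z)$ be the operator \eqref{T} built with $\ve(1+z)$ in place of $\ve$.
A dot denotes $d/dz$.

\begin{lem}\label{lem:dot}
The operators $\dot T(z),\ddot T(z):H^2_\nn\to L^2$ are uniformly bounded, and $R^*\dot T(0)R=2\Lambda+O(\ve)$.
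\end{lem}

\begin{proof}
Differentiating the definition of $G$, we find
\begin{equation}\label{Gdot}
\dot G=-\frac G{1+z}+G\Big(\frac W{1+z}-\dot W\Big)G .
\end{equation}
The bounds follow from \eqref{coef} and \eqref{G}. By \eqref{Gdot}, each term of $R^*\dot K(0)R$ contains $\varrho GBR$ or
the adjoint of $\varrho GAR$ as a factor, and its other factors are bounded. So $R^*\dot K(0)R=O(\ve)$.

Next, $\dot L(0)=-2\ve^2\Delta+x(pw^{p-1})'+O(\ve)$. Hence
\[
R^*\dot L(0)R=2\Lambda+\int_0^\infty\big(-2Z''+x(pw^{p-1})'Z\big)Z\,dx+O(\ve).
\]
The integral is the derivative at $z=0$ of the lowest Neumann eigenvalue of
$-(1+z)^2\partial_x^2+1-pw^{p-1}(x/(1+z))$. That eigenvalue equals $-\lambda_0$ for all $z$, so the integral vanishes.
\end{proof}

\section{The Invertibility of $T$}\label{s5}

\subsection{Estimate away from the resonant modes}

\begin{lem}\label{lem:apriori}
For all $\phi\in H^2_\nn$ we have $\|\phi\|_2\le C\big(\|T\phi\|+|R^*\phi|_\Gamma\big)$.
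\end{lem}

\begin{proof}
{\bf Step 1.} We first prove
\begin{equation}\label{Lest}
\|\phi\|_2\le C\big(\|L\phi\|+|R^*\phi|_\Gamma\big).
\end{equation}
Let $\theta=\chi(d/\sqrt\ve)$, so that $[L,\theta]=O(\sqrt\ve)$ from $H^2_\nn$ to $L^2$.
On the support of $1-\theta$ we have $Q=o(1)$, whence $\|(1-\theta)\phi\|\le C\|L((1-\theta)\phi)\|$.
On the support of $\theta$ we have $L=L_0+\Lambda+O(\sqrt\ve)$.

On $(0,\infty)\times\Gamma$, the operator $L_0+\Lambda$ is positive definite on $Z^\perp\otimes L^2(\Gamma)$.
On $Z\otimes\cH^\perp$ its eigenvalues have modulus at least $\lambda_0/2$. Therefore
\[
\|\theta\phi\|\le C\|(L_0+\Lambda)(\theta\phi)\|+C\Big|\Pi\int_0^\infty\theta\phi Z\,dx\Big|_\Gamma .
\]
The last projection equals $R^*\phi+O(\sqrt\ve\|\phi\|)$. Adding the two estimates, we obtain
$\|\phi\|\le C(\|L\phi\|+|R^*\phi|_\Gamma+\sqrt\ve\|\phi\|_2)$. Since $\|\phi\|_2\le C(\|L\phi\|+\|\phi\|)$, \eqref{Lest} follows.

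\smallskip\noindent
{\bf Step 2.} Suppose the lemma fails. Along a sequence $\ve\to0$ there are $\phi_\ve$ with $\|\phi_\ve\|_2=1$,
$\|T\phi_\ve\|\to0$ and $|R^*\phi_\ve|_\Gamma\to0$. By \eqref{G}, $\psi_\ve=GB\phi_\ve$ is bounded in $H^1(\Omega)$.
Along a subsequence it converges to some $\psi$, weakly in $H^1(\Omega)$ and strongly in $L^2(\Gamma)$.

For $g\in L^2(\Gamma)$ put $\Phi(g)=\chi_0\,\kappa V(y)^{\kappa-1}w(x)g(y)$. If $g$ is smooth, then
$L\Phi(g)=-\chi_0Ag+o(1)$ by \eqref{L0}. Also $R^*\Phi(g)\to0$, because $\Pi\to0$ strongly.
Since $L\phi_\ve=-A\psi_\ve+o(1)$, the estimates \eqref{Lest} and \eqref{trace} yield
\begin{equation}\label{limsup}
\limsup\|\phi_\ve-\Phi(g)\|_2\le C|\psi-g|_\Gamma .
\end{equation}
Letting $g\to\psi|_\Gamma$ we get $\|\phi_\ve-\Phi(\psi|_\Gamma)\|\to0$. For real $\zeta\in C^\infty(\overline\Omega)$ we can now pass to the limit in
\[
\int_\Omega\big(D\nabla\psi_\ve\cdot\nabla\zeta+\psi_\ve\zeta\big)=\langle B\phi_\ve-W\psi_\ve,\zeta\rangle .
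\]
By \eqref{coef}, the right side tends to $(\kappa r-s)\int_\Gamma V^{\gamma-1}\psi\zeta$. So $\psi$ solves \eqref{limitlin}, and $\psi=0$.
Now \eqref{limsup} with $g=0$ contradicts $\|\phi_\ve\|_2=1$.
\end{proof}

\subsection{Reduction to a nearly Hermitian matrix}

Let $P=I-RR^*$, and split $H^2_\nn$ and $L^2$ into the range of $R$ and the kernel of $R^*$.
Let $\widetilde T:H^2_\nn\to L^2$ be any operator with $\widetilde T=T+O(\ve)$. By \eqref{TR}, the blocks $P\widetilde TR$ and
$R^*\widetilde TP$ are $O(\ve)$. Lemma \ref{lem:apriori} then gives
\begin{equation}\label{PTP}
\|\phi\|_2\le C\|P\widetilde T\phi\|\qquad\mbox{if }R^*\phi=0 .
\end{equation}
The block $P\widetilde TP$ has index zero, because $T$ is a compact perturbation of $1-\ve^2\Delta$.
So this block is invertible, with uniformly bounded inverse. It follows that $\widetilde T$ is invertible whenever its Schur complement
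\[
E[\widetilde T]=R^*\widetilde TR-R^*\widetilde TP\,(P\widetilde TP)^{-1}P\widetilde TR=R^*\widetilde TR+O(\ve^2)
\]
is invertible, and then
\begin{equation}\label{schur}
\|\widetilde T^{-1}\|\le C\big(1+\|E[\widetilde T]^{-1}\|\big).
\end{equation}

\begin{lem}\label{lem:E}
Let $Y(z)=(1+2z)I+\ve\Theta$. For $0\le z\le\ve$,
\[
E[T(z)]=Y(z)\big(S+2\lambda_0z+K_1(z)\big),\qquad K_1=O(\ve^2),\quad\dot K_1=O(\ve).
\]
\end{lem}

\begin{proof}
At $z=0$, \eqref{RTR} gives $E[T]=(I+\ve\Theta)S+O(\ve^2)$. When we differentiate the second term of $E[T(z)]$,
at least one off-diagonal block remains as a factor. So by Lemma \ref{lem:dot} the derivative of $E[T(z)]$ is $2\Lambda+O(\ve)$.
The derivative of $Y(z)(S+2\lambda_0z)$ is $2(S+2\lambda_0z)+2\lambda_0Y(z)$, which is also $2\Lambda+O(\ve)$.
The difference of the two matrices is therefore $O(\ve^2)$, with derivative $O(\ve)$. Multiply it by $Y(z)^{-1}$.
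\end{proof}

\subsection{Choice of the parameter}

\begin{proposition}\label{prop:inv}
Let $N\le3$. Let $\mathcal E$ be the set of small $\ve$ for which $T:H^2_\nn\to L^2$ is invertible and $\|T^{-1}\|<\ve^{-3}$.
Then $\mathcal E$ is open and satisfies \eqref{density}.
\end{proposition}

\begin{proof}
Openness follows from continuity in $\ve$. Fix $\ve$, and choose $\tau$ comparable to $\ve^2$ so that $\|K_1\|\le\tau$
and $[0,\ve]$ splits into intervals $I_i$ of length $\tau/\lambda_0$. Let $z_i$ be the center of $I_i$.
For $z\in I_i$ put $\zeta=2\lambda_0(z-z_i)/\tau\in[-1,1]$. By Lemma \ref{lem:E},
\[
S+2\lambda_0z+K_1(z)=\tau\big(S_i+K_1(z_i)/\tau+\zeta+O(\ve)\big),\qquad S_i=(S+2\lambda_0z_i)/\tau .
\]
Let $n_i$ be the number of eigenvalues of $S_i$ in $(-20,20)$. By Lemma \ref{lem:det} and Chebyshev's inequality,
\[
\big\|(S_i+K_1(z_i)/\tau+\zeta)^{-1}\big\|\le\ve^{-1/2}
\]
outside a set of $\zeta$ of measure at most $Cn_i/|\log\ve|$. Where this bound holds, the term $O(\ve)$ is absorbed by a Neumann series.
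Then \eqref{schur} gives $\|T(z)^{-1}\|\le C\ve^{-5/2}$, so $\ve(1+z)\in\mathcal E$.

The sum $\sum n_i$ is at most a constant times the number of eigenvalues of $S$ in $[-C\ve,C\ve]$.
By the min-max principle, that number is at most the number of $j$ with $|\ve^2\mu_j-\lambda_0|\le C'\ve$.
The sharp Weyl law \cite{Ho} implies $\#\{j:\sqrt{\mu_j}\in[\lambda,\lambda+1]\}\le C\lambda^{N-2}$ for $\lambda\ge1$.
Hence $\sum n_i\le C\ve^{2-N}$.

The excluded $z\in[0,\ve]$ thus have measure at most $C\ve^{4-N}/|\log\ve|$. In other words, the complement of $\mathcal E$ fills a
proportion at most $C\ve^{3-N}/|\log\ve|$ of $[\ve,\ve+\ve^2]$. Partitioning $(0,\delta)$ into intervals of this form gives \eqref{density}.
\end{proof}

\section{Solving the Nonlinear Problem: Proof of Theorem \ref{main}}\label{s6}

Let $\mathcal X$ be the space of pairs in $W^{2,2N}(\Omega)^2$ which satisfy the Neumann condition, and let $\mathcal Y=L^{2N}(\Omega)^2$.
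Note that $\mathcal X\subset C^1(\overline\Omega)^2$. The coefficients \eqref{coef} are bounded. So finitely many
applications of elliptic regularity and the Sobolev embedding give
\begin{equation}\label{boot}
\|(\phi,\psi)\|_{\mathcal X}\le C\ve^{-k}\big(\|\cL(\phi,\psi)\|_{\mathcal Y}+\|\phi\|+\|\psi\|\big).
\end{equation}
From now on $k$ denotes an exponent which depends only on $N$, and not on $M$. We enlarge it finitely many times.

Let $\ve\in\mathcal E$. By \eqref{T} and \eqref{boot}, the inverse $\cL^{-1}:\mathcal Y\to\mathcal X$ exists and has norm at most $\ve^{-k}$.
Choose $M$ so that
\begin{equation}\label{M}
\sigma M>4k+8,
\end{equation}
and put $\delta_\ve=\ve^{M/2}$. Replace $u^p,u^r$ in \eqref{F} by $u_+^p,u_+^r$, and write
\[
\cF_\ve(\bar u+\phi,\bar v+\psi)=\cF_\ve(\bar u,\bar v)+\cL(\phi,\psi)+\mathcal N(\phi,\psi).
\]
The nonlinearities are locally $C^{1,\sigma}$ for $v>0$. Hence $\mathcal N(0)=0$, and $\mathcal N$ has Lipschitz constant at most
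$C\delta_\ve^\sigma$ on the ball of radius $\delta_\ve$ in $\mathcal X$. By \eqref{error} and \eqref{M}, the map
$-\cL^{-1}(\cF_\ve(\bar u,\bar v)+\mathcal N)$ is a contraction of this ball. Its fixed point gives a solution $(u,v)$
with $\mathfrak d_\ve(u,v)\le C\ve$.

In particular $v>0$ and $u\not\equiv0$. Since $(1-\ve^2\Delta)u\ge0$, the maximum principle and Hopf's lemma give $u>0$ on $\overline\Omega$.
So $(u,v)$ is smooth and solves \eqref{F}. Finally, $\ve^2\Delta u\ge u/2$ where $\dist(\cdot,\Gamma)\ge C\ve$.
Comparison on balls contained in this region gives the exponential decay. \qed

\section{Adjusting the Boundary: Proof of Theorem \ref{generic}}\label{s7}

Now let $N\ge2$ be arbitrary. The theorem will follow from the next statement.

\begin{proposition}\label{prop:dense}
Assume {\rm(A1)} and {\rm(A2)}, and let $j\ge1$. Every neighborhood of $\Omega$ contains a domain on which,
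for some $\ve'<1/j$, the Neumann problem $\cF_{\ve'}=0$ has a positive solution with invertible linearization and with
$\mathfrak d_{\ve'}<1/j$. Here $\mathfrak d_{\ve'}$ is defined using the solution of \eqref{limit} on the new domain which is close to $V$.
\end{proposition}

We fix a small $\ve$ and work with the parameter $\ve(1+z)$, where $z$ lies in the complex disk $\mathbb D=\{|z|\le\ve^{3/2}\}$.
All function spaces are complexified. For complex $u$ we interpret $u^p$ as $|u|^p\vartheta(u/|u|)$. Here $\vartheta$ is smooth on the unit circle,
commutes with conjugation, vanishes at $-1$, and equals the principal power where $|\arg u|\le\pi/3$. We treat $u^r$ in the same way.
These functions are locally $C^{1,\sigma}$, are holomorphic for $|\arg u|<\pi/3$, and equal $u_+^p,u_+^r$ on $\R$.

\subsection{Approximate solutions for complex parameters}

Let $\hat u(z),\hat v(z)$ be the Taylor polynomials of degree $2M$, at $z=0$, of the functions $\bar u,\bar v$ built with $\ve(1+z)$.
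Since $x\le C/\ve$, the $i$-th coefficient of $\hat u$ is bounded both by $C\ve^{-i}\bar u$ and by $C(1+x)^C\bar u$. Hence
\begin{equation}\label{ratio}
|\hat u/\bar u-1|\le C|z|/\ve\qquad\mbox{for }|z|\le\ve .
\end{equation}
So $\cF_{\ve(1+z)}(\hat u,\hat v)$ is holomorphic and uniformly bounded for $|z|\le c\ve$.
By \eqref{error}, its Taylor coefficients of order at most $2M$ are $O(\ve^M)$. Cauchy's estimates for the other coefficients give
\begin{equation}\label{errorz}
|\cF_{\ve(1+z)}(\hat u,\hat v)|\le C\ve^M,\qquad z\in\mathbb D .
\end{equation}
We mark with a hat the objects obtained by linearizing at $(\hat u,\hat v)$. The coefficients $\hat Q,\hat A,\hat B$ agree with the
first order Taylor polynomials of $Q,A,B$ up to $O(|z|^2\varrho)$. The same holds for $\hat W$ up to $O(|z|^2\varrho^2)$.
By \eqref{G} and a Neumann series, $\hat G$ exists and satisfies \eqref{G}, and
\begin{equation}\label{That}
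\hat T(z)=T+z\dot T(0)+O(|z|^2).
\end{equation}

\subsection{The projected problem}

Since $w'Z<0$ on $(0,\infty)$, we can choose a smooth function $\chi_1$, equal to $1$ near $0$ and supported in $[0,2]$, such that
\begin{equation}\label{chi1}
\int_0^\infty\chi_1w'Z\,dx=0 .
\end{equation}
For small real $\eta\in\cH$, let $\Omega_\eta$ be the domain bounded by $\{y+\ve\eta(y)\nn(y)\}$, and let $\nn_\eta(y)$ be its inward unit normal.
The map
\[
y+t\nn\ \longmapsto\ y+t\nn+\chi_1(x)\big(\ve\eta\,\nn+t(\nn_\eta-\nn)\big),
\]
extended by the identity, is a diffeomorphism $\overline\Omega\to\overline\Omega_\eta$. Its $t$-derivative on $\Gamma$ is $\nn_\eta$,
so it preserves the Neumann condition. Let $\Delta_\eta$ be the pull-back of the Laplacian. It equals $\Delta$ for $x\ge2$.
By \eqref{band}, its coefficients extend holomorphically to complex $\eta$ with $|\eta|_\Gamma\le\ve^k$,
and their first two derivatives in $\eta$ are bounded by $\ve^{-k}$. Its derivative at $\eta=0$ is $-[\Delta,X]$, where
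\[
X=\ve\chi_1(x)\big(\eta\,\nn-t\nabla_\Gamma\eta\big)\cdot\nabla .
\]
Let $\mathcal G(z;u,v,\eta)$ be $\cF_{\ve(1+z)}(u,v)$ with $\Delta_\eta$ in place of $\Delta$. We solve
\begin{equation}\label{projected}
\mathcal G(z;\hat u+\phi,\hat v+\psi,\eta)=0,\qquad R^*\phi=0,
\end{equation}
for $(\phi,\psi,\eta)\in\mathcal X\times\cH$.

\begin{lem}\label{lem:control}
For $z\in\mathbb D$, the linearization of \eqref{projected} at $(\phi,\psi,\eta)=0$ is an isomorphism from
$\{R^*\phi=0\}$ onto $\mathcal Y$. Its inverse has norm at most $\ve^{-k}$.
\end{lem}

\begin{proof}
The linearization is $\hat\cL(\phi,\psi)+(J_1\eta,J_2\eta)$, where
\[
J_1\eta=(1+z)^2[\ve^2\Delta,X]\hat u,\qquad J_2\eta=(1+z)D\ve^{-1}[\ve^2\Delta,X]\hat v .
\]
For $x\le2$ we have $\hat u=V(y)^\kappa w(x)+O(\ve)$ and $\hat v=V(y)+O(\ve)$, with all derivatives in $(x,y)$.
The normal part of $X$ is $\chi_1\eta\,\partial_x$. Its tangential part is $\ve$ times a field linear in $\ve\nabla_\Gamma\eta$.
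Using $w'''=(1-pw^{p-1})w'$, we find
\[
J_1\eta=-V(y)^\kappa(L_0+\Lambda)(\chi_1w'\eta)+O(\ve|\eta|_\Gamma)\quad\mbox{in }L^2,
\]
where $L_0$ acts as a differential expression. Integration by parts and \eqref{chi1} give
\[
\int_0^\infty Z\,(L_0+\Lambda)(\chi_1w'\eta)\,dx=Z(0)w''(0)\,\eta .
\]

Next, $J_2\eta=\sum_{i\le3}c_i\cdot(\ve\nabla_\Gamma)^i\eta$, where the $c_i(x,y)$ are bounded in $C^1$ and supported in $x\le2$.
By \eqref{band}, for each $x$ the norm of $J_2\eta$ in $H^{-1/2}(\Gamma)$ is at most $C\sqrt\ve|\eta|_\Gamma$.
The trace theorem gives $|\langle J_2\eta,\psi\rangle|\le C\sqrt\ve|\eta|_\Gamma\|\psi\|_{H^1}$.
As in the proof of \eqref{G}, it follows that $\hat A\hat GJ_2=O(\sqrt\ve)$.

After we eliminate $\psi$, the operator becomes $\hat T\phi+J\eta$ with $J=J_1-\hat A\hat GJ_2=O(1)$. We have shown that
\[
R^*J=-Z(0)w''(0)\,\Pi V^\kappa+O(\sqrt\ve).
\]
This is uniformly invertible on $\cH$, since $V>0$ and $Z(0)w''(0)\ne0$. On the kernel of $R^*$ we have $R^*\hat T=O(\ve)$, and
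$P\hat T$ is uniformly invertible by \eqref{PTP}. So up to $O(\ve)$ the system for $(\phi,\eta)$ is triangular, with uniformly
invertible diagonal blocks. We conclude by \eqref{boot}, which holds for $\hat\cL$ as well.
\end{proof}

Take $M$ as in \eqref{M}. On the ball of radius $\delta_\ve$, the nonlinear remainder in \eqref{projected} has Lipschitz constant
$O(\delta_\ve^\sigma+\ve^{-k}\delta_\ve)$. By \eqref{errorz} and Lemma \ref{lem:control}, the contraction argument of Section \ref{s6}
gives a unique solution in this ball, which is continuous in $z\in\mathbb D$. We write $u_z=\hat u+\phi$, $v_z=\hat v+\psi$ and $\eta_z=\eta$.
For real $z$ the solution is real, by uniqueness. As in Section \ref{s6}, it defines a positive solution of
$\cF_{\ve(1+z)}=0$ on $\Omega_{\eta_z}$.

\subsection{Non-degeneracy of the solution}

The function $u_z$ is exponentially small in the interior, so we must check that it stays where the powers are holomorphic.

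\begin{lem}\label{lem:hol}
We have $|u_z-u_0|\le u_0/2$ on $\overline\Omega$ for all $z\in\mathbb D$. The map $z\mapsto(u_z,v_z,\eta_z)$ is holomorphic
in the interior of $\mathbb D$.
\end{lem}

\begin{proof}
The set of $z$ where the inequality holds is closed and contains $0$. To see that it is open, we show that
the inequality implies $|u_z-u_0|\le C\sqrt\ve\,u_0$.

Let $x_1=2|\log\ve|/(p-1)$. For $x\le x_1$ we have $\bar u\ge c\,\ve^{1/\sigma}$, while $\delta_\ve\le\ve^{4/\sigma}$.
There the claim follows from \eqref{ratio}. In $\Omega'=\{x>x_1\}$ we have $\Delta_\eta=\Delta$ and $u_0^{p-1}\le C\ve^2$.
Subtracting the equations for $u_z$ and $u_0$ gives
\[
\big|(1-\ve^2\Delta)(u_z-u_0)\big|\le C(|z|+\ve^2)\,u_0\le C\ve^{3/2}u_0\quad\mbox{in }\Omega'.
\]
Harnack's inequality, applied along chains of balls of radius $\ve$, gives $u_0\ge e^{-C/\ve}$ in $\Omega'$.
So $b=u_0^{1-\ve}$ satisfies $u_0\le b\le Cu_0$ there. Moreover
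\[
\ve^2\Delta b\le(1-\ve)\,u_0^{-\ve}\,\ve^2\Delta u_0\le(1-\ve)\,b,\qquad\mbox{so}\qquad(1-\ve^2\Delta)b\ge\ve b .
\]
Apply the maximum principle to the real and imaginary parts of $u_z-u_0$. We get $|u_z-u_0|\le C\sqrt\ve\,b$ in $\Omega'$, as claimed.

Thus $u_z$ does not vanish and $|\arg u_z|\le\pi/6$. Hence \eqref{projected} is a holomorphic equation near its solution.
Its linearization there is invertible by Lemma \ref{lem:control} and \eqref{M}. The implicit function theorem gives the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
Let $\cL^\sharp(z):\mathcal X\to\mathcal Y$ be the derivative of $\mathcal G$ with respect to $(u,v)$ at $(u_z,v_z,\eta_z)$.
By Lemma \ref{lem:hol}, this is a holomorphic family of Fredholm operators.
Take $z_*=i\ve^{3/2}/2$. From \eqref{That}, \eqref{RTR} and Lemma \ref{lem:dot},
\[
E[\hat T(z_*)]=S+\ve\Theta(\Lambda-\lambda_0)+2z_*\Lambda+O(\ve^2)=Y(z_*)\big(S+2\lambda_0z_*+O(\ve^2)\big).
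\]
Since $S$ is self-adjoint, this matrix has an inverse of norm $O(\ve^{-3/2})$. By \eqref{schur} and \eqref{boot},
$\hat\cL(z_*)$ has an inverse of norm at most $\ve^{-k}$. As $\cL^\sharp-\hat\cL=O(\delta_\ve^\sigma+\ve^{-k}\delta_\ve)$,
the operator $\cL^\sharp(z_*)$ is invertible too.

By the analytic Fredholm theorem, $\cL^\sharp(z)$ is invertible outside a discrete subset of the open disk.
Choose a real $z$ outside this subset, and put $\ve'=\ve(1+z)$. By \eqref{band}, $\|\eta_z\|_{C^l}\le C\ve^{M/2-l-N}$.
So $\Omega_{\eta_z}$ lies in the prescribed neighborhood of $\Omega$ if we first take $M$ large and then $\ve$ small.
Finally $\mathfrak d_{\ve'}\to0$ as $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
The pairs $(\Omega,V)$ satisfying (A2) form a second countable space. By the implicit function theorem, its projection
to the space of domains is a local homeomorphism. So it is covered by countably many continuous branches
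$\Omega\mapsto V^{(i)}_\Omega$, defined on open sets $\mathcal U_i$.

Let $\mathcal U_{ij}$ consist of the $\Omega\in\mathcal U_i$ on which, for some $\ve<1/j$, problem \eqref{F} has a positive
solution with invertible linearization and with $\mathfrak d_\ve<1/j$ relative to $V^{(i)}_\Omega$.
This set is open by the implicit function theorem. It is dense in $\mathcal U_i$ by Proposition \ref{prop:dense}.
The complement of $\bigcup_{i,j}(\mathcal U_i\setminus\mathcal U_{ij})$ is the required residual set.
\end{proof}

\appendix
\section{A Matrix Model Problem}\label{sA}

\begin{lem}\label{lem:det}
Let $S$ be a Hermitian matrix with exactly $n$ eigenvalues in $(-20,20)$. Let $K$ be any matrix of the same size with $\|K\|\le1$.
Then, with an absolute constant $C$,
\[
\int_{-1}^1\log^+\big\|(S+K+\zeta)^{-1}\big\|\,d\zeta\le Cn .
\]
\end{lem}

\begin{proof}
Let $F=(20-S)\mathbf 1_{(-20,20)}(S)$. It has rank $n$ and norm at most $40$, and $S+F$ has no eigenvalue in $(-20,20)$.
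So $X(\zeta)=S+F+K+\zeta$ satisfies $\|X^{-1}\|\le1$ for complex $|\zeta|\le18$. We have
\[
S+K+\zeta=(I-FX^{-1})X .
\]
The function $f(\zeta)=\det(I-FX^{-1})$ is holomorphic, and $|f|\le41^n$. At most $2n$ singular values of $I-FX^{-1}$ differ from $1$,
and none exceeds $41$. Hence
\[
\|(S+K+\zeta)^{-1}\|\le41^{2n}/|f(\zeta)| .
\]
Since $S$ is Hermitian, $\|(S+K+2i)^{-1}\|\le1$. So $1/f(2i)=\det\big(I+F(S+K+2i)^{-1}\big)$ has modulus at most $41^n$.

The function $U=\log(41^n/|f|)$ is therefore nonnegative and superharmonic, with $U(2i)\le2n\log41$.
In the half-disk $\{|\zeta|<18,\ \operatorname{Im}\zeta>0\}$, the harmonic measure seen from $2i$ has density bounded below on $[-1,1]$.
Thus $\int_{-1}^1U\le CU(2i)\le Cn$, which proves the lemma.
\end{proof}

\section{The Limit Problem: Proof of Proposition \ref{prop:limit}}\label{sB}

Put $\mu=1/D$ and write $V=c+\mu U$, with $c\in\R$ and $U\in C^{2,1/2}(\overline\Omega)$ of mean zero. Then \eqref{limit} becomes
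\begin{equation}\label{B1}
\Delta U=V\quad\mbox{in }\Omega,\qquad\partial U/\partial\nn+V^\gamma=0\quad\mbox{on }\Gamma,\qquad V>0 .
\end{equation}
This equation is real-analytic in $(\mu,c,U)$, also at $\mu=0$. Its derivative in $(c,U)$ is Fredholm of index zero.
Call a solution {\em regular} if this derivative is invertible. For $\mu>0$ this is the non-degeneracy in (A2).

\smallskip\noindent
{\bf Step 1: large $D$.} Every solution satisfies
\begin{equation}\label{B2}
\int_\Omega V=\int_\Gamma V^\gamma .
\end{equation}
So at $\mu=0$ there is exactly one solution, and it has $c^{\gamma-1}=|\Omega|/|\Gamma|$.
If $(c_1,U_1)$ is in the kernel of the derivative there, integration gives $(\gamma-1)|\Omega|c_1=0$. Then $c_1=0$ and $U_1=0$.
The solution is regular, and the implicit function theorem proves the first assertion.

\smallskip\noindent
{\bf Step 2: compactness.} Assume $(N-2)\gamma<N$ and fix $\mu_1>0$. We claim that $\mu\max V^{\gamma-1}$ is bounded
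on solutions with $0<\mu\le\mu_1$. Suppose not. The maximum of $V$ is attained on $\Gamma$.
Rescale around a maximum point by the length $(\mu\max V^{\gamma-1})^{-1}$, as in \cite{GS}. In the limit we obtain a bounded positive
harmonic function $\mathcal V$ on a half-space with $\partial\mathcal V/\partial\nn+\mathcal V^\gamma=0$.
For $N\ge3$ and $1<\gamma<N/(N-2)$ there is no such function, by Hu's theorem \cite{Hu}.
For $N=2$ its even reflection would be a bounded nonconstant superharmonic function on the plane, which is impossible.

Thus $V$ solves a linear Robin problem with bounded coefficients, and Harnack's inequality gives $\max V\le C\min V$.
Now \eqref{B2} gives $C^{-1}\le V\le C$. By elliptic estimates for \eqref{B1}, the set of solutions with $0\le\mu\le\mu_1$ is compact.

\smallskip\noindent
{\bf Step 3: continuation.} Let $\mathcal R$ be the set of regular solutions. We use the local structure of the solution set
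of a real-analytic Fredholm equation of index zero with one parameter, due to Dancer \cite{Da}; see \cite[Chapters 7 and 9]{BT}.
Near each of its points, $\overline{\mathcal R}$ is a finite union of arcs which pass through that point,
and which away from it are disjoint and contained in $\mathcal R$.

By Step 2, the part of $\overline{\mathcal R}$ over $[0,\mu_1]$ is a finite graph, and only finitely many of its points are not regular.
Its vertices over $(0,\mu_1)$ have even degree. By Step 1 it has exactly one vertex over $\mu=0$, and that vertex has degree one.
The component of this vertex contains a second vertex of odd degree, which must lie over $\mu_1$.
So the component projects onto $[0,\mu_1]$. Hence there is a regular solution for all but finitely many $\mu\in[0,\mu_1]$.
Since $\mu_1$ is arbitrary, the proof is complete. \qed

\begin{thebibliography}{99}\small

\bibitem{BT} B. Buffoni and J. Toland, {\em Analytic Theory of Global Bifurcation}, Princeton Univ. Press, 2003.

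\bibitem{Da} E. N. Dancer, Global structure of the solutions of non-linear real analytic eigenvalue problems,
{\em Proc. London Math. Soc.} 27 (1973), 747--765.

\bibitem{DP} A. Doelman and H. van der Ploeg, Homoclinic stripe patterns, {\em SIAM J. Appl. Dyn. Syst.} 1 (2002), 65--104.

\bibitem{GS} B. Gidas and J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations,
{\em Comm. Partial Differential Equations} 6 (1981), 883--901.

\bibitem{GM} A. Gierer and H. Meinhardt, A theory of biological pattern formation, {\em Kybernetik} 12 (1972), 30--39.

\bibitem{GK} I. C. Gohberg and M. G. Krein, {\em Introduction to the Theory of Linear Nonselfadjoint Operators}, Amer. Math. Soc., 1969.

\bibitem{He} D. Henry, {\em Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations},
Cambridge Univ. Press, 2005.

\bibitem{Ho} L. H\"ormander, The spectral function of an elliptic operator, {\em Acta Math.} 121 (1968), 193--218.

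\bibitem{Hu} B. Hu, Nonexistence of a positive solution of the Laplace equation with a nonlinear boundary condition,
{\em Differential Integral Equations} 7 (1994), 301--313.

\bibitem{KR} T. Kolokolnikov and X. Ren, Smoke-ring solutions of Gierer--Meinhardt system in $\R^3$,
{\em SIAM J. Appl. Dyn. Syst.} 10 (2011), 251--277.

\bibitem{KW} T. Kolokolnikov and J. Wei, Positive clustered layered solutions for the Gierer--Meinhardt system,
{\em J. Differential Equations} 245 (2008), 964--993.

\bibitem{KWY} T. Kolokolnikov, J. Wei and W. Yang, On large ring solutions for Gierer--Meinhardt system in $\R^3$,
{\em J. Differential Equations} 255 (2013), 1408--1436.

\bibitem{LSW} D. Lafontaine, E. A. Spence and J. Wunsch, For most frequencies, strong trapping has a weak effect in
frequency-domain scattering, {\em Comm. Pure Appl. Math.} 74 (2021), 2025--2063.

\bibitem{MaMa} F. Mahmoudi and A. Malchiodi, Concentration on minimal submanifolds for a singularly perturbed Neumann problem,
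{\em Adv. Math.} 209 (2007), 460--525.

\bibitem{MM1} A. Malchiodi and M. Montenegro, Boundary concentration phenomena for a singularly perturbed elliptic problem,
{\em Comm. Pure Appl. Math.} 55 (2002), 1507--1568.

\bibitem{MM2} A. Malchiodi and M. Montenegro, Multidimensional boundary layers for a singularly perturbed Neumann problem,
{\em Duke Math. J.} 124 (2004), 105--143.

\bibitem{Mo} J. Moser, Convergent series expansions for quasi-periodic motions, {\em Math. Ann.} 169 (1967), 136--176.

\bibitem{Ni} W.-M. Ni, Diffusion, cross-diffusion, and their spike-layer steady states, {\em Notices Amer. Math. Soc.} 45 (1998), 9--18.

\bibitem{NT} W.-M. Ni and I. Takagi, On the shape of least-energy solutions to a semilinear Neumann problem,
{\em Comm. Pure Appl. Math.} 44 (1991), 819--851.

\bibitem{NW} W.-M. Ni and J. Wei, On positive solutions concentrating on spheres for the Gierer--Meinhardt system,
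{\em J. Differential Equations} 221 (2006), 158--189.

\bibitem{Sj} J. Sj\"ostrand, Asymptotic distribution of eigenfrequencies for damped wave equations,
{\em Publ. Res. Inst. Math. Sci.} 36 (2000), 573--611.

\bibitem{SZ} J. Sj\"ostrand and M. Zworski, Elementary linear algebra for advanced spectral problems,
{\em Ann. Inst. Fourier} 57 (2007), 2095--2141.

\bibitem{Wei} J. Wei, Existence and stability of spikes for the Gierer--Meinhardt system, in
{\em Handbook of Differential Equations: Stationary Partial Differential Equations}, Vol. 5, Elsevier, 2008, 487--585.

\bibitem{WW} J. Wei and M. Winter, {\em Mathematical Aspects of Pattern Formation in Biological Systems}, Springer, 2014.

\end{thebibliography}
\end{document}
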